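\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\kk{\Bbbk}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\GL{\mathrm{GL}}
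\newcommand\Aff{\mathrm{Aff}}
\newcommand\Vect{\mathrm{Vec}}
\newcommand\ab{^{\mathrm{ab}}}
\newcommand\tp{^{\mathsf T}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\uRep{\underline{\smash{\operatorname{Rep}}}}
\newcommand\Comod{\operatorname{Comod}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Con{\operatorname{Con}}
\newcommand\Min{\operatorname{Min}}
\newcommand\id{\operatorname{id}}
\newcommand\angl[1]{\langle #1\rangle}

\title[Finite quantum groups in interpolation categories]{Finite quantum groups\\in Deligne's and Knop's interpolation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite quantum groups, that is, the Hopf algebras of finite length, in Deligne's categories $\uRep(S_t)$ and $\uRep(\GL_t)$ and in their abelian envelopes: for every $t$, they are exactly the ordinary finite-dimensional Hopf algebras. This follows from a theorem on arbitrary Hopf algebras over arbitrary fields, namely that a non-trivial action of the alternating group $A_n$ forces the dimension to be exponential in $n$. We also show that Knop's tensor envelope of an exact Malcev category contains a non-ordinary finite quantum group if and only if the category contains a non-trivial group object. Finally, we establish a sharp growth gap for Kac algebras in interpolation categories. Our main technique is to encode a Hopf algebra by invertible operators, whose leading terms define a new Hopf algebra with more symmetries than the original one.
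\end{abstract}

\maketitle

\section{Introduction}

By Tannakian reconstruction, Hopf algebras in the ind-completion of a symmetric tensor category $\cT$ describe a large class of tensor categories lying over $\cT$. Following Flake--Mader \cite{FM}, we call such Hopf algebras \emph{quantum groups} in $\cT$. If $\cT$ is a complex tensor category of moderate growth, then Deligne's theorem \cite{Del02} reduces their study to that of Hopf superalgebras with a supergroup action. New phenomena can only occur in superexponential growth. Here the basic examples are Deligne's interpolation categories $\uRep(S_t)$ and $\uRep(\GL_t)$ \cite{Del07}, and the tensor envelopes $\cT(\cA,\delta)$ which Knop attached to a regular category $\cA$ with a degree function $\delta$ \cite{Kno07}.

In \cite{FM}, uncountably many quantum groups in these categories are constructed, and a general theory of quantum groups in interpolation categories is proposed. A first problem for such a theory is to find the \emph{finite} quantum groups, those which lie in $\cT$ itself. They correspond to the tensor functors to $\cT$ whose adjoints exist without passing to ind-objects. Any finite-dimensional Hopf algebra gives one via the embedding $\Vect\subseteq\cT$. We call these examples \emph{ordinary}.

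For other algebraic structures, $\uRep(S_t)$ has many non-ordinary examples. Its simple commutative and simple associative algebras were classified by Sciarappa \cite{Sci}, Harman \cite{Har}, and Harman--Kalinov \cite{HK}. Their method is to view an algebra in $\uRep(S_t)$ as a sequence of algebras with actions of symmetric groups, and then to apply the classification of simple algebras over a field. Nothing comparable is available for Hopf algebras, not even for semisimple ones over $\CC$. Moreover, algebraic values of $t$ lead to fields of positive characteristic.

In this paper, we solve the problem for Deligne's categories by a different method, which needs no assumption on the Hopf algebra.

\begin{introtheorem}[Theorem~\ref{t:deligne}] \label{i:deligne}
For every $t\in\CC$, every finite quantum group in the abelian envelope $\uRep(S_t)\ab$ or $\uRep(\GL_t)\ab$ is ordinary.
\end{introtheorem}

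Consequently, a tensor functor to $\uRep(S_t)\ab$ which has a central section and a right adjoint is the forgetful functor from $\uRep(S_t)\ab\boxtimes\Comod(K)$ for a finite-dimensional Hopf algebra $K$. The theorem also applies to every symmetric tensor category lying over $\uRep(S_t)\ab$, where it shows that finite quantum groups generate Tannakian subcategories (Corollary~\ref{c:functors}).

We deduce Theorem~\ref{i:deligne} from a quantitative statement about Hopf algebras in the usual sense.

\begin{introtheorem}[Theorem~\ref{t:alternating}] \label{i:alternating}
Let $H$ be a finite-dimensional Hopf algebra over any field. If $A_n$, $n\ge5$, acts non-trivially on $H$ by Hopf algebra automorphisms, then
\[
    \dim H\ge 2^{\lfloor n/4\rfloor}.
\]
\end{introtheorem}

The group algebra of $\FF_2^n$ shows that this is optimal up to the constant in the exponent. In contrast, $A_n$ acts faithfully on a Frobenius algebra of dimension $n$ and on a weak Hopf algebra of dimension $n^2$. Radford proved that semisimple Hopf algebras in characteristic $0$ have finite automorphism groups \cite{Rad}, but we know of no earlier bound like Theorem~\ref{i:alternating}, even in that case.

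Some of Knop's categories do contain non-ordinary finite quantum groups. For instance, $\uRep(\GL_t(\FF_q))$ contains an interpolation of the group algebras of the $\FF_q^n$. We determine exactly when this happens.

\begin{introtheorem}[Theorem~\ref{t:knop}] \label{i:knop}
Let $\cA$ be a subobject-finite exact Malcev category whose terminal object has no proper subobjects, and let $\delta$ be a degree function with values in any field. Then $\cT(\cA,\delta)$ contains a non-ordinary finite quantum group if and only if $\cA$ contains a non-trivial group object.
\end{introtheorem}

In particular, the answer does not depend on $\delta$. The interpolation categories of the wreath products $G\wr S_n$ have only ordinary finite quantum groups.

The endomorphism algebras of $n$-th tensor powers have dimension $n^{O(n)}$ in Deligne's categories, while they grow like $q^{n^2}$ for the generator of $\uRep(\GL_t(\FF_q))$. This suggests that non-ordinary finite quantum groups need the faster kind of growth. We prove this for Kac algebras, that is, finite-dimensional Hopf $C^*$-algebras, in interpolations of arbitrary groups.

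\begin{introtheorem}[Corollary~\ref{c:gap}, Example~\ref{ex:sharp}] \label{i:gap}
Let $H=(H_i)$ be a Hopf algebra in an ultraproduct of categories $\Rep_\CC(\Gamma_i)$, where the $\Gamma_i$ are any groups and the $H_i$ are Kac algebras. Then either $\dim H_i$ is bounded along the ultrafilter, or
\[
    \dim\End(H^{\ot n})\ge 2^{n^2}\qquad\text{for all }n\ge1 .
\]
The generator of $\uRep(\GL_t(\FF_2))$ attains this bound up to a factor smaller than $8$.
\end{introtheorem}

\medskip

Let us explain the idea behind Theorems~\ref{i:deligne}--\ref{i:knop}. It is well known that $\uRep(S_t)$ is filtered by degree, and that leading terms multiply like polynomial functors. If $H$ has degree $d>0$, then its multiplication and comultiplication have no leading terms, because they connect the degrees $d$ and $2d$. However, the Galois map $W(x\ot y)=x_{(1)}\ot x_{(2)}y$ and the antipode are automorphisms, so their leading terms are again automorphisms and satisfy the same identities. We evaluate these leading terms on a vector space $V$ and obtain operators on a polynomial representation $P$ of $\GL(V)$ of degree $d$. We then show that two of the identities suffice to identify $P$ with the regular representation of a new Hopf algebra. Its unit spans a $\GL(V)$-stable line in $P$, which is impossible for $\dim V>d$.

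Encoding a Hopf algebra by $W$ is the point of view of Baaj--Skandalis \cite{BS}, and our two identities are an algebraic variant of their axioms for a Kac system. The reconstruction of a Hopf algebra from a finite-dimensional solution of the pentagon equation is due to them in the unitary case (see also \cite{BBS}), and to Davydov \cite{Dav} and Militaru \cite{Mil} in general. Theorems~\ref{i:deligne} and~\ref{i:knop} can be seen as quantum relatives of Macpherson's theorem that finitely homogeneous structures do not interpret infinite groups \cite{Mac}. Theorem~\ref{i:gap} is proved independently, using a non-commutative form of the pairwise independence of subproducts in a finite group, which goes back to Erd\H{o}s--R\'enyi \cite{ER}.

We do not obtain a list of all finite quantum groups in $\uRep(\GL_t(\FF_q))$, and we do not know if Theorem~\ref{i:gap} holds without positivity; see Question~\ref{q:gap}.

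\tableofcontents

\section{Background}

We fix a field $\kk$ of arbitrary characteristic and write $\underline m=\{1,\dots,m\}$.

\subsection{Tensor categories and quantum groups}

We use the terminology of \cite[\S~2.2]{FM}. Thus pseudo-tensor categories are $\kk$-linear, rigid monoidal, additive and idempotent-complete, with finite-dimensional morphism spaces and $\End(\one)=\kk$. Tensor categories are in addition abelian with objects of finite length, and tensor functors are exact. The direct sums of copies of $\one$ form a full subcategory, which we identify with the category $\Vect$ of finite-dimensional vector spaces.

\begin{definition}
A \emph{finite quantum group} in a symmetric pseudo-tensor category $\cT$ is a Hopf algebra in $\cT$ with invertible antipode. It is \emph{ordinary} if it lies in $\Vect\subseteq\cT$.
\end{definition}

If $\cT$ is abelian, the antipode is automatically invertible \cite{Tak}.

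\subsection{Deligne's categories as ultraproducts}

Fix a non-principal ultrafilter on the positive integers. ``Almost all'' refers to this ultrafilter.

\begin{theorem}[{\cite[Theorem~1.1 and \S~2.2]{Har}}] \label{t:harman}
For every $t\in\CC$, there are integers $n_i\to\infty$, primes $p_i\to\infty$, and an isomorphism from the ultraproduct of the fields $\kk_i=\overline{\FF}_{p_i}$ to $\CC$ which sends $(n_i)$ to $t$. For any such choice, $\uRep(S_t)\ab$ is equivalent to the full subcategory of the ultraproduct of the categories $\Rep_{\kk_i}(S_{n_i})$ generated by $(\kk_i^{n_i})$ under duals, tensor products, direct sums and subquotients. The same holds for $\uRep(\GL_t)\ab$ and the groups $\GL_{n_i}(\kk_i)$.
\end{theorem}

Algebraic values of $t$ are realized in \cite[\S~2.2]{Har}. Transcendental values are obtained by letting $p_i$ grow sufficiently fast compared to $n_i$.

\subsection{Species} \label{ss:species}

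By a \emph{species}, we mean a functor $E$ from finite sets with bijections to $\Vect$ which vanishes on large sets. Species form a symmetric monoidal category with
\[
    (E\ot E')(C)=\bigoplus_{C=I\sqcup J}E(I)\ot E'(J).
\]
For $V\in\Vect$, the assignment
\[
    E\longmapsto E\angl V\coloneqq\bigoplus_{d\ge0}\bigl(E(\underline d)\ot V^{\ot d}\bigr)_{S_d}
\]
is a symmetric monoidal functor to polynomial representations of $\GL(V)$, see \cite{Joy}. This holds in any characteristic, since coinvariants are compatible with induction and with external tensor products. If $\dim V\ge d$, then the weight space of $E\angl V$ of weight $(1^d,0,\dots,0)$ is $E(\underline d)$.

\subsection{Knop's tensor envelopes} \label{ss:knop}

Let $\cA$ be a subobject-finite exact Malcev category in the sense of \cite{Kno07}, and assume that its terminal object $\one$ has no proper subobjects. Then each morphism $X\to\one$ is surjective, and so are all product projections. Morphism sets in $\cA$ are finite, as a morphism is determined by its graph.

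A \emph{congruence} on $X$ is an equivalence relation on $X$. A relation $r\subseteq X\times Y$ is \emph{subdirect} if it surjects onto $X$ and $Y$. We use the following standard properties of exact Malcev categories (see \cite{CKP,Kno07}). Any two congruences on $X$ commute under composition of relations, so they form a finite modular lattice $\Con(X)$. Congruences correspond to quotients of $X$. Every subdirect relation has the form $X\times_QY$ for a common quotient $Q$ of $X$ and $Y$.

Let $\delta$ be a $\kk$-valued degree function. The symmetric pseudo-tensor category $\cT(\cA,\delta)$ is the additive and idempotent completion of a category with objects $[X]$, for $X\in\cA$, in which $\Hom([X],[Y])$ has the relations $r\subseteq X\times Y$ as a basis. The product of two basis elements is a scalar multiple of their composite as relations, and is zero if that composite is empty. Taking graphs defines a symmetric monoidal functor $(\cA,\times)\to\cT(\cA,\delta)$, $f\mapsto[f]$.

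We recall the subobject decomposition \cite{Kno07,Kno22}. For a subobject $U\subseteq X$, let $\beta_U\in\End([X])$ be the diagonal of $U$. With $\mu$ the M\"obius function of the poset of subobjects, the elements $p_U=\sum_{U'\subseteq U}\mu(U',U)\beta_{U'}$ are orthogonal idempotents with sum $\id_{[X]}$. The product $p_U\beta_{U'}=\beta_{U'}p_U$ is $p_U$ if $U\subseteq U'$, and zero otherwise. Writing $\{X\}$ for the image of $p_X$, one has
\begin{equation} \label{e:subobject}
    [X]\cong\bigoplus_{U\subseteq X}\{U\},\qquad
    \{X\}\ot\{Y\}\cong\bigoplus_{r\subseteq X\times Y\text{ subdirect}}\{r\}.
\end{equation}
The second decomposition comes from the identity $p_X\ot p_Y=\sum_rp_r$ in $\End([X\times Y])$.

\section{Kac triples}

\subsection{Two identities}

We work in a symmetric monoidal category and denote its symmetry by $\Sigma$. Subscripts indicate the tensor factors on which an operator acts.

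\begin{definition} \label{d:kac}
Let $P$ be an object, $W$ an automorphism of $P\ot P$, and $S$ an automorphism of $P$. Put
\[
    R\coloneqq\Sigma\, S_2^{-1}W^{-1}S_2\,\Sigma,\qquad L\coloneqq(S\ot S)^{-1}W(S\ot S).
\]
We call $(P,W,S)$ a \emph{Kac triple} if
\begin{align}
    W_{23}W_{12}&=W_{12}W_{13}W_{23}, \label{e:pentagon}\\
    R\,W^{-1}&=L\,\Sigma\,S_1. \label{e:flip}
\end{align}
\end{definition}

The definition involves only automorphisms of $P$, $P^{\ot2}$ and $P^{\ot3}$, and no morphisms between different tensor powers. This will allow us to pass to leading terms.

\begin{lemma} \label{l:hopf-kac}
Let $H$ be a Hopf algebra with invertible antipode $S$, and put $W(x\ot y)=x_{(1)}\ot x_{(2)}y$. Then $(H,W,S)$ is a Kac triple.
\end{lemma}

\begin{proof}
We use Sweedler's notation, which is valid in any symmetric monoidal category. The inverse of $W$ is $x\ot y\mapsto x_{(1)}\ot S(x_{(2)})y$. Both sides of \eqref{e:pentagon} send $x\ot y\ot z$ to $x_{(1)}\ot x_{(2)}y_{(1)}\ot x_{(3)}y_{(2)}z$. As $S$ reverses products and coproducts,
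\[
    R(x\ot y)=xy_{(2)}\ot y_{(1)},\qquad L(x\ot y)=x_{(2)}\ot yx_{(1)}.
\]
Therefore
\[
    RW^{-1}(x\ot y)=x_{(1)}S(x_{(2)})y_{(2)}\ot S(x_{(3)})y_{(1)}=y_{(2)}\ot S(x)y_{(1)}=L(y\ot S(x)). \qedhere
\]
\end{proof}

\subsection{The fixed line}

Let $P\neq0$ be a finite-dimensional vector space and let $W\in\GL(P\ot P)$ satisfy \eqref{e:pentagon}. Write $W=\sum_ia_i\ot b_i$ with both families $(a_i)$ and $(b_i)$ linearly independent in $\End(P)$. Denote their spans by $K'$ and $K$, respectively, and set
\[
    M\coloneqq\{x\in P\mid W(x\ot y)=x\ot y\text{ for all }y\in P\}.
\]
For $Z\in\End(P)\ot\End(P)$, let $Z\tp\in\End(P^*)\ot\End(P)$ be its transpose in the first factor.

The following lemma is a consequence of the structure theorem in \cite{Dav,Mil}. We include the proof, as it is short.

\begin{lemma} \label{l:pentagon}
\begin{enumerate}
    \item[(a)] We have $W^{-1}\in K'\ot K$, and $W\tp$ is invertible.
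    \item[(b)] We have $M\ne0$, and every endomorphism of $M$ extends to an endomorphism of $P$ which commutes with $K$ and $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We rewrite \eqref{e:pentagon} in two ways:
\begin{equation} \label{e:two-ways}
    W_{13}W_{23}=W_{12}^{-1}W_{23}W_{12},\qquad W_{12}W_{13}=W_{23}W_{12}W_{23}^{-1}.
\end{equation}
The third tensor factor of the first equation shows that $K$ is closed under products. The first factor of the second equation shows the same for $K'$. By the Cayley--Hamilton theorem, $1\ot1$ is a linear combination of positive powers of $W$. Hence $K$ and $K'$ contain $1$, and $W^{-1}\in K'\ot K$.

Identify $K'$ with $K^*$ so that $(a_i)$ and $(b_i)$ are dual bases. The algebra structure of $K'$ then makes $K$ a coalgebra with
\[
    (\id\ot\Delta)(W)=W_{12}W_{13},\qquad(\id\ot\eps)(W)=1.
\]
The second equation in \eqref{e:two-ways} says that $\Delta(b)=W(b\ot1)W^{-1}$, so $\Delta$ is an algebra map. Applying $\eps$ to the third factor of the first equation gives $\sum_{i,j}\eps(b_ib_j)\,a_i\ot a_j=1\ot1$, so $\eps$ is an algebra map as well. Now $K'\ot K$ is the convolution algebra $\Hom(K,K)$, and the invertible element $W$ corresponds to $\id_K$. Thus $K$ is a Hopf algebra.

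As $K$ is finite-dimensional, its antipode is bijective \cite[Theorem~2.1.3]{Mon}. So $K^{\mathrm{op}}$ and $K^{\mathrm{cop}}$ are Hopf algebras. The latter means that $W$ is also invertible in $(K')^{\mathrm{op}}\ot K$. This proves (a).

The map $\rho(x)=\sum_ia_ix\ot b_i$ makes $P$ a right $K$-comodule whose space of coinvariants is $M$. From $W(b\ot1)=\Delta(b)W$ we get $\rho(bx)=\Delta(b)\rho(x)$, so $P$ is a right Hopf module over $K^{\mathrm{op}}$. By the fundamental theorem of Hopf modules \cite[Theorem~1.9.4]{Mon}, the action map $K\ot M\to P$ is an isomorphism of modules and comodules. Hence $M\neq0$, and for $u\in\End(M)$ the operator $\id_K\ot u$ is the extension required in (b).
\end{proof}

The pentagon equation alone does not restrict $\dim M$, as the solution $W=\id$ shows. This is the role of the second identity.

\begin{proposition} \label{p:line}
If $(P,W,S)$ is a Kac triple in $\Vect$ with $P\ne0$, then $\dim M=1$.
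\end{proposition}

\begin{proof}
By Lemma~\ref{l:pentagon}(b), it suffices to show that any $u\in\End(P)$ commuting with $K$ and $K'$ is a scalar. By Lemma~\ref{l:pentagon}(a), we have $W^{-1}\in\End(P)\ot K$ and $R\in\End(P)\ot K'$. So $1\ot u$ commutes with the left-hand side of \eqref{e:flip}, and hence with $L\Sigma S_1$. As $\Sigma S_1(1\ot u)=(u\ot1)\Sigma S_1$, this means that
\[
    (1\ot u)L=L(u\ot1).
\]
Transposing the first factor gives $(1\ot u)L\tp=(u\tp\ot1)L\tp$. The operator $L\tp$ is conjugate to $W\tp$, so it is invertible. Thus $1\ot u=u\tp\ot1$, and $u$ is a scalar.
\end{proof}

\begin{corollary} \label{c:polynomial}
Let $(P,W,S)$ be a Kac triple in the category of finite-dimensional polynomial representations of $\GL(V)$. If every non-zero homogeneous component of $P$ has degree strictly between $0$ and $\dim V$, then $P=0$.
\end{corollary}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Suppose $P\ne0$. Since $W$ commutes with $g\ot g$ for all $g\in\GL(V)$, the subspace $M$ is a subrepresentation. By Proposition~\ref{p:line} it is one-dimensional, hence a power of the determinant. Its degree is then a multiple of $\dim V$, a contradiction.
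\end{proof}

\section{Finite quantum groups in \texorpdfstring{$\uRep(S_t)$ and $\uRep(\GL_t)$}{Rep(St) and Rep(GLt)}}

\subsection{Actions of alternating groups}

For a fixed $n$ and an arbitrary field, we measure the degree of a representation of $A_n$ by its weights for a large abelian subgroup.

\begin{theorem} \label{t:alternating}
Let $n\ge5$, and let $H$ be a finite-dimensional Hopf algebra on which $A_n$ acts non-trivially by automorphisms. Then $\dim H\ge2^{\lfloor n/4\rfloor}$.
\end{theorem}

\begin{proof}
Put $m=\lfloor n/4\rfloor$. The case $m=1$ is clear, so let $m\ge2$. We may assume that $\kk$ is algebraically closed.

\emph{Step 1: the degree.} Consider the blocks $\{4i-3,\dots,4i\}$ for $i\in\underline m$. Permuting the blocks while keeping the order inside each of them embeds $S_m$ into $A_n$. Let $B\subseteq A_4$ be the Klein four-group if $\operatorname{char}\kk\ne2$, and the group generated by $(1\,2\,3)$ otherwise. Let $B_i$ be the copy of $B$ acting on the $i$-th block. The abelian group $B^m=\prod_iB_i$ is normalized by $S_m$, and its order is invertible in $\kk$.

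The \emph{support} of a character of $B^m$ is the set of those $i$ for which it is non-trivial on $B_i$. For an $A_n$-module $X$ and $I\subseteq\underline m$, let $X_I$ be the sum of the weight spaces whose weights have support $I$. Set
\[
    d\coloneqq\max\{|I|: H_I\neq0\}.
\]
The simple group $A_n$ acts faithfully, so $d\ge1$. We claim that $3d>m$. In Steps 2 and 3, we assume $3d\le m$ and derive a contradiction.

\emph{Step 2: the leading term is a species.} Let $|I|=d$, and let $A(I)$ be the alternating group on the points outside the blocks indexed by $I$. There are $n-4d\ge8$ such points, so $A(I)$ is simple. By the maximality of $d$, the space $H_I$ is the sum of all weight spaces of $\prod_{i\in I}B_i$ whose weights are non-trivial on each factor. It is therefore stable under $A(I)$. For $j\notin I$, the subgroup $B_j\subseteq A(I)$ acts trivially on $H_I$. Hence all of $A(I)$ does.

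In particular, the elements of $S_m$ which fix $I$ pointwise act trivially on $H_I$. So a bijection $I\to J$ between $d$-element subsets of $\underline m$ induces an isomorphism $H_I\to H_J$ which does not depend on its extension to an element of $S_m$. Thus $I\mapsto H_I$ defines a non-zero species $E$, concentrated on sets of size $d$.

\emph{Step 3: the leading term is a Kac triple.} The support of a product of characters is contained in the union of their supports, with equality if these are disjoint. Hence, for $k\le3$ and $C\subseteq\underline m$ of size $kd$,
\[
    (H^{\ot k})_C=\bigoplus_{\substack{C=I_1\sqcup\dots\sqcup I_k\\|I_1|=\dots=|I_k|=d}}H_{I_1}\ot\cdots\ot H_{I_k}=E^{\ot k}(C).
\]
Such subsets $C$ exist because $3d\le m$. Under this identification, $\pi\in S_m$ acts by $E^{\ot k}(\pi|_C)$, and permutations of the tensor factors act by the symmetry of species.

The operators $W$ and $S$ from Lemma~\ref{l:hopf-kac} commute with $B^m\rtimes S_m$. So they restrict to automorphisms $w$ of the species $E\ot E$ and $s$ of the species $E$. Moreover, $W_{ij}$ restricts to $w_{ij}$ on $E^{\ot3}$, and $S_i$ restricts to $s_i$ on $E^{\ot2}$. Restricting \eqref{e:pentagon} and \eqref{e:flip}, we see that $(E,w,s)$ is a Kac triple.

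Now take $\dim V=d+1$. By \S~\ref{ss:species}, the representation $E\angl V$ is non-zero, homogeneous of degree $d$, and part of a Kac triple. This contradicts Corollary~\ref{c:polynomial}. Hence $3d>m$.

\emph{Step 4: counting weights.} All characters of $B^m$ with support of size $d$ are conjugate under the normalizer of $B^m$ in $A_n$. Indeed, $S_m$ permutes the supports transitively. If $B$ is the Klein four-group, then $A_4$ permutes its non-trivial characters transitively. If $B$ is cyclic, then $(1\,2)(4\,8)$ inverts $B_1$ and centralizes the other $B_i$. Therefore
\[
    \dim H\ge2^d\binom md .
\]
Put $e=m-d$, so that $e+1\le2d$. Since $x\mapsto\log(1+d/x)$ is convex for $x>0$,
\[
    \binom md=\prod_{j=1}^e\Bigl(1+\frac dj\Bigr)\ge\Bigl(1+\frac{2d}{e+1}\Bigr)^e\ge2^e .
\]
Thus $\dim H\ge2^m$.
\end{proof}

\subsection{The classification}

\begin{theorem} \label{t:deligne}
For every $t\in\CC$, every finite quantum group in $\uRep(S_t)\ab$ or in $\uRep(\GL_t)\ab$ is ordinary.
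\end{theorem}

\begin{proof}
We use Theorem~\ref{t:harman}. A finite quantum group $H$ is represented by a sequence of representations $H_i$ of $S_{n_i}$ or $\GL_{n_i}(\kk_i)$. The following statements hold for almost all $i$.

First, $H_i$ is a Hopf algebra on which the group acts by automorphisms, since the Hopf algebra axioms are finitely many equations. Second, $H_i$ is a subquotient of a sum of at most $c$ tensor products, each with at most $r$ factors $\kk_i^{n_i}$ or $(\kk_i^{n_i})^*$, where $c$ and $r$ do not depend on $i$. So $\dim H_i\le c\,n_i^r<2^{\lfloor n_i/4\rfloor}$, and $A_{n_i}$ acts trivially on $H_i$ by Theorem~\ref{t:alternating}.

In the case of symmetric groups, $H_i$ is now a sum of trivial and sign representations, as $p_i\ne2$. Let $s_1,\dots,s_{r+1}$ be disjoint transpositions. Each standard basis vector of a tensor product with at most $r$ factors is fixed by some $s_j$. So $\prod_j(1-s_j)$ annihilates $H_i$, and the sign representation does not occur.

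In the case of general linear groups, the kernel of the action is a non-central normal subgroup, so it contains $\mathrm{SL}_{n_i}(\kk_i)$. Hence all weights of $H_i$ are multiples of $(1,\dots,1)$. They have at most $r<n_i$ non-zero entries, so they vanish.

In both cases, the action on $H_i$ is trivial. Then $\Hom(\one,H)$ is the ultraproduct of the spaces $H_i$. It has finite dimension $N$, so $\dim H_i=N$ for almost all $i$, and $H\cong\one^{\oplus N}$.
\end{proof}

\begin{remark}
The proof does not need $p_i\to\infty$. It applies equally to Deligne's interpolation categories of the symmetric groups in a fixed odd characteristic \cite[\S~1, Example~2]{Har}.
\end{remark}

For the notion of a central section of a tensor functor $F\colon\cC\to\cT$, we refer to \cite[\S~2.5]{FM}. It is shown there that $F$ has one if and only if it is equivalent to the forgetful functor $\Comod_\cT(H)\to\cT$ of a quantum group $H$. In that case $H=FG(\one)$, where $G$ is the right adjoint of $F$ on ind-completions.

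\begin{corollary} \label{c:functors}
Let $\cT$ be $\uRep(S_t)\ab$ or $\uRep(\GL_t)\ab$, and let $F\colon\cC\to\cT$ be a tensor functor.
\begin{enumerate}
    \item[(a)] If $F$ has a central section and a right adjoint $\cT\to\cC$, then $\cC\simeq\cT\boxtimes\Comod(K)$ for a finite-dimensional Hopf algebra $K$, and $F$ is the forgetful functor.
    \item[(b)] If $\cC$ and $F$ are symmetric, then every finite quantum group in $\cC$ generates a Tannakian subcategory.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the quantum group $FG(\one)$ lies in $\cT$, so it is an ordinary Hopf algebra $K$. Its comodules in $\cT$ form the category $\cT\boxtimes\Comod(K)$. In (b), a finite quantum group $H$ satisfies $F(H)\in\Vect$. So $F$ restricts to a fiber functor on the tensor subcategory generated by $H$.
\end{proof}

\begin{example}
Part (a) explains why the quantum groups of finite length found in \cite[\S\S~4.3 and~4.4]{FM} are ordinary groups, and it shows that the use of ind-adjoints in \cite{FM} cannot be avoided for any non-ordinary quantum group in $\uRep(S_t)\ab$. Part (b) applies to the representation category of every group in $\uRep(S_t)\ab$, and to $\uRep(\mathrm O_t)$ for $t\notin\ZZ$.
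\end{example}

\section{Finite quantum groups in Knop's tensor envelopes}

Let $\cA$ and $\delta$ be as in \S~\ref{ss:knop}, and put $\cT=\cT(\cA,\delta)$. Here we extract leading terms directly from the calculus of relations, without using ultraproducts.

\subsection{Leading terms}

Let $\ell(X)$ be the length of the modular lattice $\Con(X)$. We have $\ell(X)=0$ only for $X\cong\one$, and $\ell(Q)<\ell(X)$ for every proper quotient $Q$ of $X$. If $Q$ is a common quotient of $X$ and $Y$, then the kernels of the two projections of $X\times_QY$ have trivial meet, and their join is the kernel of the map to $Q$. By modularity,
\begin{equation} \label{e:length}
    \ell(X\times_QY)=\ell(X)+\ell(Y)-\ell(Q).
\end{equation}

Let $\cT_d\subseteq\cT$ be the full subcategory of direct summands of finite sums of objects $\{X\}$ with $\ell(X)\le d$. By \eqref{e:subobject} and \eqref{e:length},
\[
    \cT_0=\Vect,\qquad\cT=\bigcup_d\cT_d,\qquad\cT_d\ot\cT_e\subseteq\cT_{d+e}.
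\]
Let $\cA^{\cong}$ be the groupoid of isomorphisms in $\cA$.

\begin{proposition} \label{p:leading}
Let $\cV$ be a symmetric tensor category and $\Phi\colon(\cA^{\cong},\times)\to\cV$ a symmetric monoidal functor. There are linear functors $\Phi_d\colon\cT_d\to\cV$, for $d\ge1$, with the following properties.
\begin{enumerate}
    \item[(a)] $\Phi_d$ vanishes on $\cT_{d-1}$, and $\Phi_d(\{X\})=\Phi(X)$ if $\ell(X)=d$.
    \item[(b)] There are isomorphisms $\Phi_d(H)\ot\Phi_e(H')\cong\Phi_{d+e}(H\ot H')$ which are natural in $H\in\cT_d$ and $H'\in\cT_e$ and compatible with associativity and symmetry.
    \item[(c)] Let $H\notin\cT_{d-1}$ be a summand of $\bigoplus_i\{X_i\}$, where $\ell(X_i)\le d$. Assume that for all $i,j$, the morphisms $\Phi(\varphi)$ with $\varphi\in\Iso(X_i,X_j)$ are linearly independent. Then $\Phi_d(H)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell(X),\ell(Y)\le d$. The space $\Hom(\{X\},\{Y\})$ is spanned by the morphisms $\angl r=p_Y\,r\,p_X$ for subdirect relations $r=X\times_QY$, because $p_X$ and $p_Y$ annihilate $\beta_U$ for all proper subobjects $U$. If $\ell(Q)=d$, then $r$ is the graph of an isomorphism $\varphi$, and $\angl r$ equals $\angl\varphi\coloneqq[\varphi]p_X=p_Y[\varphi]$. If $\ell(Q)<d$, we call $r$ \emph{small}.

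If $r$ is small, then $\angl r$ factors through $\{Q\}\in\cT_{d-1}$. Indeed, $r$ factors through the graph $[f]$ of the quotient map $f\colon X\to Q$. For a proper subobject $U\subset Q$, the preimage $f^{-1}(U)$ is proper or empty, so $\beta_U[f]p_X=[f]\beta_{f^{-1}(U)}p_X=0$. Hence $[f]p_X=p_Q[f]p_X$.

For $\ell(X)=\ell(Z)=d$ and a morphism $g\colon[X]\to[Z]$, define
\[
    \sigma(g)\coloneqq\sum_{\varphi\in\Iso(X,Z)}c_\varphi\,\Phi(\varphi),
\]
where $c_\varphi$ is the coefficient of the basis element $[\varphi]$ in $g$. The relations occurring in $g\beta_U$, for $U\subset X$ proper, do not surject onto $X$. So $\sigma(gp_X)=\sigma(g)$, and in particular $\sigma(\angl\varphi)=\Phi(\varphi)$.

Let $r\subseteq X\times Y$ be small, with $\ell(X)=d$. Then $r$ is saturated with respect to the non-trivial congruence $\ker(X\to Q)$ on $X$. The same is true for every relation occurring in $gr$, for any $g\colon[Y]\to[Z]$. The graph of an isomorphism is not saturated in this way, so $\sigma(g\angl r)=0$. Symmetrically, $\sigma(\angl{r'}g')=0$ for any small $r'\subseteq Y\times Z$ and any $g'\colon[X]\to[Y]$.

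Together with $\angl\psi\angl\varphi=\angl{\psi\varphi}$, this shows that we obtain a linear functor on the objects $\{X\}$ with $\ell(X)\le d$ as follows. We send $\{X\}$ to $\Phi(X)$ if $\ell(X)=d$ and to $0$ otherwise, and we apply $\sigma$ to morphisms between objects of the first kind. Its extension to sums and summands is $\Phi_d$, and (a) holds.

It suffices to construct the isomorphisms in (b) for $H=\{X\}$ and $H'=\{Y\}$. Both sides vanish unless $\ell(X)=d$ and $\ell(Y)=e$. In that case, \eqref{e:subobject} and \eqref{e:length} show that the summand $\{X\times Y\}$ of $\{X\}\ot\{Y\}$ has a complement in $\cT_{d+e-1}$, and we use the isomorphism $\Phi(X)\ot\Phi(Y)\cong\Phi(X\times Y)$. It is natural with respect to the morphisms $\angl\varphi$. It is also natural with respect to $\angl r$ for small $r$, which gives zero on both sides by (a). The associativity and symmetry constraints of $\cT$ are the graphs of those of $\cA$, so the remaining compatibilities follow from those of $\Phi$.

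For (c), let $H$ be the image of an idempotent matrix $u$. Each entry of $u$ is a linear combination of morphisms $\angl\varphi$, for isomorphisms between objects of length $d$, and of morphisms $\angl r$ with $r$ small. If $\Phi_d(u)=0$, then the assumption implies that only the latter occur. Then $u$ factors through an object of $\cT_{d-1}$, and $H$ is a summand of that object.
\end{proof}

\subsection{Minimal congruences}

To apply Corollary~\ref{c:polynomial}, we need a functor $\Phi$ with values in polynomial representations of positive degree. Let $\Min(X)$ be the finite set of minimal non-trivial congruences on $X$. It is non-empty unless $X\cong\one$.

\begin{lemma} \label{l:minimal}
Assume that $\cA$ has no non-trivial group object. Then taking products with diagonals defines a bijection $\Min(X)\sqcup\Min(Y)\to\Min(X\times Y)$ for all $X,Y\in\cA$.
\end{lemma}

\begin{proof}
Let $\kappa_X$ and $\kappa_Y$ be the kernels of the projections of $X\times Y$ to $X$ and $Y$. They are complements in a modular lattice. So the congruences below $\kappa_X$ are exactly the products of the diagonal of $X$ with congruences on $Y$, and similarly for $\kappa_Y$. A minimal congruence below neither of them meets both trivially. It therefore suffices to construct a non-trivial group object from a non-trivial congruence $\theta$ which meets $\kappa_X$ and $\kappa_Y$ trivially. We argue with elements, as usual in a regular category.

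View $\theta$ as a relation between $X\times X$ and $Y\times Y$, with images $\theta_X$ and $\theta_Y$. Then $\theta=\theta_X\times_G\theta_Y$ for surjections $a\colon\theta_X\to G$ and $b\colon\theta_Y\to G$. In other words, for $(x,x')\in\theta_X$ and $(y,y')\in\theta_Y$,
\[
    (x,y)\mathrel\theta(x',y')\iff a(x,x')=b(y,y').
\]

We claim that for all $x\in X$ and $g\in G$ there is a unique $x'$ with $(x,x')\in\theta_X$ and $a(x,x')=g$. Choose $(z,y)\mathrel\theta(z',y')$ with $b(y,y')=g$. We have $(x,y)\mathrel{\kappa_Y}(z,y)$, and $\theta$ commutes with $\kappa_Y$, so $(x,y)\mathrel\theta(x',y')$ for some $x'$. If $x''$ is another solution, then $(x',y')\mathrel\theta(x'',y')$. As $\theta$ meets $\kappa_Y$ trivially, $x'=x''$. This proves the claim, and the same argument applies to $Y$.

We obtain morphisms $X\times G\to X$ and $Y\times G\to Y$, written $xg$ and $yg$, such that the $\theta$-class of $(x,y)$ consists of the pairs $(xg,yg)$. Reflexivity, transitivity and symmetry of $\theta$ give
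\[
    a(x,x)=b(y,y),\qquad a(x,(xg)h)=b(y,(yg)h),\qquad a(xg,x)=b(yg,y)
\]
for all $x,y,g,h$. So the left-hand sides do not depend on $x$. As $X\to\one$ is surjective, they descend to morphisms $\one\to G$, $G\times G\to G$ and $G\to G$, which we denote by $1$, $gh$ and $g^{-1}$. They satisfy $x1=x$, $x(gh)=(xg)h$ and $(xg)g^{-1}=x$. Since $g$ is determined by $x$ and $xg$, the group axioms follow. Finally, $G$ is non-trivial because $\theta$ is.
\end{proof}

\subsection{The criterion}

\begin{theorem} \label{t:knop}
All finite quantum groups in $\cT(\cA,\delta)$ are ordinary if and only if $\cA$ has no non-trivial group object.
\end{theorem}

\begin{proof}
Let $G$ be a non-trivial group object. Then $[G]$ is a finite quantum group, since taking graphs is symmetric monoidal. Proposition~\ref{p:leading}(a), applied to the constant functor $\Phi=\kk$ and $d=\ell(G)$, shows that its summand $\{G\}$ does not lie in $\cT_0$. So $[G]$ is not ordinary.

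Conversely, assume that $\cA$ has no non-trivial group object, and suppose that $H$ is a non-ordinary finite quantum group. Then $H\in\cT_d$ and $H\notin\cT_{d-1}$ for some $d\ge1$. Write $H$ as a summand of $\bigoplus_i\{X_i\}$ with $\ell(X_i)\le d$. Put $\Omega=\prod_iX_i$, and choose $V\in\Vect$ with $\dim V>|\Min(X_i)|$ for all $i$. By Lemma~\ref{l:minimal},
\[
    \Phi(X)\coloneqq V^{\ot\Min(X)}\ot\kk[\Hom_\cA(\Omega,X)]
\]
is a symmetric monoidal functor from $\cA^{\cong}$ to finite-dimensional representations of the algebraic group $\GL(V)$, which acts trivially on the second factor.

The projection $\pi_i\colon\Omega\to X_i$ is surjective. So the morphisms $\varphi\pi_i$, for $\varphi\in\Iso(X_i,X_j)$, are pairwise distinct, and the maps $\Phi(\varphi)$ are linearly independent. By Proposition~\ref{p:leading}(c), the representation $P\coloneqq\Phi_d(H)$ is non-zero. It is a summand of the sum of those $\Phi(X_i)$ with $\ell(X_i)=d$. Hence it is polynomial, and its homogeneous components have degrees strictly between $0$ and $\dim V$. By Lemma~\ref{l:hopf-kac} and Proposition~\ref{p:leading}(b), $(P,\Phi_{2d}(W),\Phi_d(S))$ is a Kac triple. This contradicts Corollary~\ref{c:polynomial}.
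\end{proof}

\begin{example}
A group object receives a morphism from $\one$. So $\cA$ has no non-trivial group object if every morphism out of $\one$ is invertible. This is the case for the opposites of the categories of finite sets, of finite free $G$-sets, and of all finite $G$-sets, for a finite group $G$, and for the category of finite unital rings. In particular, the pseudo-tensor categories $\uRep(S_t)$ and $\uRep(G\wr S_t)$ have only ordinary finite quantum groups, over every field and for every $t$.

On the other hand, $\FF_q$ is a group object both among vector spaces and among affine spaces. So $\uRep(\GL_t(\FF_q))$ and $\uRep(\Aff_t(\FF_q))$ have non-ordinary finite quantum groups for every $t$.
\end{example}

\section{The growth of finite quantum groups}

Let $H$ be a Hopf algebra. For $I\subseteq\underline n$, let $m_I\colon H^{\ot n}\to H$ multiply the factors indexed by $I$ in increasing order and apply the counit to the others. For a tuple $\mathbf I=(I_1,\dots,I_n)$ of subsets of $\underline n$, define
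\[
    E_{\mathbf I}\colon H^{\ot n}\longrightarrow H^{\ot n},\qquad x\longmapsto m_{I_n}(x_{(1)})\ot\cdots\ot m_{I_1}(x_{(n)}),
\]
using the coproduct of $H^{\ot n}$. These $2^{n^2}$ operators commute with all automorphisms of $H$. We show that they are linearly independent for all sufficiently large Kac algebras.

\subsection{Subproducts are almost orthogonal}

Let $H$ be a Kac algebra of dimension $N$. We recall some standard facts, see \cite{VD} and \cite[Chapter~1]{NT}. The Haar state $h$ is a trace, and $H$ is a Hilbert space with $\angl{x,y}=h(x^*y)$. Let $u^\pi=(u^\pi_{ij})$ run through the irreducible unitary corepresentations, of dimensions $d_\pi$. The transposed matrices $(u^\pi_{ji})$ are unitary as well. The elements $\sqrt{d_\pi}\,u^\pi_{ij}$ form an orthonormal basis of $H$, and so do their adjoints.

We regard $W$ as an element of $\End(H)\ot H$, where $H$ acts on itself by left multiplication. In the above basis, $W$ is the direct sum of $d_\pi$ copies of each $u^\pi$. In particular, $W$ and its transpose $W\tp$ in the first factor are unitary.

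Write $\tau$ for the normalized trace of a matrix algebra, and $\|\cdot\|$ for the $2$-norm defined by $\tau$, $h$, or $\tau\ot h$. It is invariant under multiplication by unitaries on either side, under adjoints, and under transposition of the matrix factor. The map $F\colon H\to\End(H)$ given by $F(z)=(\id\ot h)(W(1\ot z))$ satisfies
\begin{equation} \label{e:plancherel}
    \|F(z)\|^2=\frac1N\sum_{\pi,i,j}d_\pi\,|h(u^\pi_{ij}z)|^2=\frac1N\|z\|^2.
\end{equation}

Let $W_i\in\End(H^{\ot n})\ot H$ be the copy of $W$ whose first leg acts on the $i$-th factor. For $I=\{i_1<\dots<i_k\}$, put $U_I=W_{i_1}\cdots W_{i_k}$, and consider the isometry
\[
    v_I\colon H^{\ot n}\longrightarrow H^{\ot n}\ot H,\qquad v_I(x)=U_I(x\ot1)=x_{(1)}\ot m_I(x_{(2)}).
\]
For $I,J\subseteq\underline n$ and $a\in\End(H^{\ot n})$, set
\[
    \Psi_{I,J}(a)\coloneqq v_I^*(a\ot1)v_J=(\id\ot h)\bigl(U_I^*(a\ot1)U_J\bigr).
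\]
Then $\Psi_{I,I}(1)=1$. Also $\|\Psi_{I,J}(a)\|\le\|a\|$, because $\id\ot h$ is a contraction.

\begin{lemma} \label{l:orthogonal}
If $I\ne J$, then $\|\Psi_{I,J}(1)\|=N^{-1/2}$.
\end{lemma}

\begin{proof}
Let $i$ be the smallest element of the symmetric difference of $I$ and $J$. Taking adjoints if necessary, we may assume $i\in J$. Let $I'$ and $J'$ consist of the elements of $I$ and $J$ greater than $i$. The factors with index smaller than $i$ cancel, so $U_I^*U_J=U_{I'}^*W_iU_{J'}$.

Write $U_{I'}^*=\sum_kp_k\ot y_k$ and $U_{J'}=\sum_lq_l\ot z_l$, where $y_k,z_l\in H$ and the operators $p_k,q_l$ act on the factors other than the $i$-th. Since $h$ is a trace,
\[
    \Psi_{I,J}(1)=\sum_{k,l}p_kq_l\ot F(z_ly_k),
\]
with $F(z_ly_k)$ acting on the $i$-th factor. By \eqref{e:plancherel}, the norm of this element is
\[
    N^{-1/2}\Bigl\|\sum_{k,l}p_kq_l\ot z_ly_k\Bigr\|=N^{-1/2}\Bigl\|\sum_{k,l}q_l\tp p_k\tp\ot z_ly_k\Bigr\|=N^{-1/2}\bigl\|U_{J'}\tp\,(U_{I'}\tp)^*\bigr\|.
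\]
The first legs of the $W_j$ act on different factors. So $U_{I'}\tp$ and $U_{J'}\tp$ are products of the unitaries $W_j\tp$, and the last norm is $1$.
\end{proof}

\subsection{The growth gap}

\begin{theorem} \label{t:independent}
If $H$ is a Kac algebra of dimension $N\ge4^{n^2}$, then the $2^{n^2}$ operators $E_{\mathbf I}$ on $H^{\ot n}$ are linearly independent.
\end{theorem}

\begin{proof}
Consider the isometries
\[
    v_{\mathbf I}\coloneqq(v_{I_n}\ot\id)\cdots(v_{I_2}\ot\id)\,v_{I_1}\colon H^{\ot n}\longrightarrow H^{\ot n}\ot H^{\ot n}.
\]
We have $v_{\mathbf I}(x)=x_{(1)}\ot E_{\mathbf I}(x_{(2)})$, so it suffices to show that the $v_{\mathbf I}$ are linearly independent. By construction,
\[
    v_{\mathbf I}^*v_{\mathbf J}=\Psi_{I_1,J_1}\circ\cdots\circ\Psi_{I_n,J_n}(1).
\]
If $\mathbf I\ne\mathbf J$, let $j$ be the largest index with $I_j\ne J_j$. The maps with larger index fix $1$, and those with smaller index are contractions. So Lemma~\ref{l:orthogonal} gives
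\[
    |\tau(v_{\mathbf I}^*v_{\mathbf J})|\le\|v_{\mathbf I}^*v_{\mathbf J}\|\le N^{-1/2}\le2^{-n^2}.
\]
The Gram matrix $(\tau(v_{\mathbf I}^*v_{\mathbf J}))$ has size $2^{n^2}$ and diagonal entries $1$. It is therefore strictly diagonally dominant, and hence invertible.
\end{proof}

\begin{corollary} \label{c:gap}
Let $(\Gamma_i)$ be a sequence of groups, and let $H=(H_i)$ be a Hopf algebra in an ultraproduct of the categories $\Rep_\CC(\Gamma_i)$ such that the $H_i$ are Kac algebras. If $\dim H_i$ is unbounded along the ultrafilter, then $\dim\End(H^{\ot n})\ge2^{n^2}$ for all $n\ge1$.
\end{corollary}

\begin{proof}
For fixed $n$, the operators $E_{\mathbf I}$ on $H_i^{\ot n}$ are $\Gamma_i$-equivariant. By Theorem~\ref{t:independent}, they are linearly independent for almost all $i$.
\end{proof}

\begin{example} \label{ex:sharp}
Take $H_i=\CC[\FF_2^i]$ and $\Gamma_i=\GL_i(\FF_2)$. This gives the generator $H=[\FF_2]$ of Knop's category $\uRep(\GL_t(\FF_2))$. The dimension of $\End(H^{\ot n})$ is the number of subspaces of $\FF_2^{2n}$, which is
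\[
    \sum_{j=-n}^n\binom{2n}{n+j}_{\!2}\le2^{n^2}\prod_{k\ge1}(1-2^{-k})^{-1}\sum_{j\in\ZZ}2^{-j^2}<3.5\cdot2.2\cdot2^{n^2}<8\cdot2^{n^2}.
\]
So Corollary~\ref{c:gap} is sharp up to a constant factor.
\end{example}

\begin{question} \label{q:gap}
Let $H$ be a finite quantum group in an arbitrary symmetric tensor category. If $H$ is not of moderate growth, are the morphisms $E_{\mathbf I}$ linearly independent for all $n$? A positive answer would in particular settle the case of the Delannoy category \cite{HSS}, to which our methods do not apply.
\end{question}

\end{document}
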